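\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\W}{\mathbb W}
\newcommand{\F}{\mathscr F}
\newcommand{\B}{\mathscr B}
\newcommand{\Law}{\mathscr L}
\newcommand{\Pt}{\mathscr P_2}
\newcommand{\dd}{\mathrm d}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}

\title{\bf A Short Coupling Proof of the Bismut Formula for the Lions Derivative}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\allowdisplaybreaks
\maketitle

\begin{abstract}
A short proof is given for the Bismut formula of Ren and Wang, which represents the Lions derivative of $\mu\mapsto\E f(X_T^\mu)$ for bounded measurable $f$ and a distribution dependent SDE with non-degenerate multiplicative noise. One globally Lipschitz SDE for difference quotients produces the derivative process, the perturbed solution and an exact coupling. Girsanov's theorem then gives a first order expansion of the law of $X_T^\mu$ in total variation, which contains all assertions of their theorem. The proof uses neither Malliavin calculus nor any approximation of $f$.
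\end{abstract}

\section{Introduction}

Formulas of the type found by Bismut \cite{B} and Elworthy--Li \cite{EL} express a derivative of $\E f(X_T)$ without differentiating $f$. For distribution dependent (McKean--Vlasov) SDEs the natural variable is the initial law, and Ren and Wang \cite[Theorem 2.1]{RW} obtained such a formula for the derivative in the sense of Lions \cite{C}. The purpose of this paper is to prove their theorem by elementary stochastic calculus.

We begin with the notion of derivative used in \cite{RW}. Write $\Pt$ for the probability measures on $\R^d$ with finite second moment, equipped with the quadratic Wasserstein distance $\W_2$, and abbreviate $L^2(\mu)=L^2(\R^d\to\R^d,\mu)$.

\begin{defn}\label{D}
\begin{enumerate}
\item[(1)] A function $F:\Pt\to\R$ is $L$-differentiable at $\mu$, with derivative $D^LF(\mu)\in L^2(\mu)$, if
\[
F(\mu\circ(\Id+\phi)^{-1})=F(\mu)+\mu(\langle D^LF(\mu),\phi\rangle)+o(\|\phi\|_{L^2(\mu)})
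\]
as $\phi\to0$ in $L^2(\mu)$. We then put $D^L_\phi F(\mu)=\mu(\langle D^LF(\mu),\phi\rangle)$.
\item[(2)] A function $h$ on $\R^d\times\Pt$ is of class $C^{1,(1,0)}$ if it is differentiable in $x$ and $L$-differentiable in $\mu$, and if $\nabla h(x,\mu)$ and a version of $D^Lh(x,\mu)(y)$ are jointly continuous in $(x,\mu,y)$. For $\R^d$-valued $h$ these derivatives are matrices, with one row for each component.
\end{enumerate}
\end{defn}

Let $W$ be a $d$-dimensional Brownian motion on a filtered probability space $(\Omega,\F,\{\F_t\},\PP)$ satisfying the usual conditions. We take $\F_0$ atomless, so that every initial law can be realized. Let $L^2$ be the space of square integrable random vectors in $\R^d$, with norm $\|\cdot\|_2$, let $L^2(\F_0)$ be its subspace of $\F_0$-measurable elements, and let $\Law_\xi$ be the law of $\xi$. The equation under study is
\begin{equation}\label{E}
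\dd X_t=b_t(X_t,\Law_{X_t})\,\dd t+\sigma_t(X_t)\,\dd W_t,\qquad X_0\in L^2(\F_0),
\end{equation}
where, as in \cite{RW}, $b:[0,\infty)\times\R^d\times\Pt\to\R^d$ and $\sigma:[0,\infty)\times\R^d\to\R^{d\times d}$ are continuous. For Lipschitz coefficients it has a unique solution, whose law depends only on $\mu=\Law_{X_0}$; see \cite{W18}. So we may define
\[
P_T^*\mu=\Law_{X_T},\qquad P_Tf(\mu)=\E f(X_T),\quad f\in\B_b(\R^d),
\]
where $\B_b(\R^d)$ denotes the bounded Borel functions.

The argument of \cite{RW} differentiates the solution in the initial value and in the Malliavin sense, and integrates by parts for $f\in C_b^1$. It then reaches measurable $f$ through a conditional version of the formula. Finally, it passes from directional derivatives to $L$-differentiability by comparing the weights at nearby initial laws. Malliavin calculus is also the basis of the extensions to path dependent and singular equations in \cite{BRW,HSW}. The route of \cite{W21}, continued in \cite{R26}, starts from the Bismut formula for the SDE with frozen law. In \cite{W21} that formula is proved by Malliavin calculus, and $L$-differentiability is a separate theorem which assumes additional uniform continuity.

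We use instead coupling by change of measure \cite{ATW}. Deriving such formulas from Girsanov's theorem goes back to Bismut, see \cite[Section 3]{AT}, and for additive noise couplings are used to this end in \cite{W10,GW}. The work closest to ours is that of Huang and Wang \cite[Section 2.2]{HW}, who obtain by coupling a formula for the directional derivatives of $P_Tf$ when the noise does not depend on the space variable. For multiplicative noise, Wang \cite{W11} introduced a coupling whose drift is singular at the terminal time in order to prove Harnack inequalities; see \cite{W18} for the distribution dependent case.

Our coupling is of this last type. The simplification comes from solving for the \emph{rescaled difference} of the two coupled processes. It satisfies an SDE with no singularity, and the derivative process and the perturbed solution are given by special cases of the same SDE. A single $L^1$ estimate compares all three, uniformly in the direction of the perturbation.

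Section 2 states the theorem and the estimates that follow from it. Section 3 contains a Taylor formula, the SDE for difference quotients, and a first order form of Girsanov's theorem. These are combined in Section 4. No result of \cite{RW} is used. The companion result \cite[Theorem 2.3]{RW} on Hamiltonian systems, whose weight is anticipating, is not treated here.

\section{Main results}

Matrices carry the operator norm, except that $\|\nabla\sigma_t(x)\|:=\sup_{|z|\le1}\|\nabla_z\sigma_t(x)\|_{HS}$. The choice of norms matters only for the constant in Corollary \ref{Cor}.

\begin{enumerate}
\item[\bf(H)] For each $t\ge0$, $b_t$ is of class $C^{1,(1,0)}$, and $\sigma_t$ is of class $C^1$ with invertible values. There are continuous functions $K,\lambda$ on $[0,\infty)$ such that for all $t,x,\mu$,
\[
\max\Big\{\|\nabla b_t(x,\mu)\|,\ \|D^Lb_t(x,\mu)\|_{L^\infty(\mu)},\ \tfrac12\|\nabla\sigma_t(x)\|^2\Big\}\le K_t,
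\qquad\|\sigma_t(x)^{-1}\|\le\lambda_t.
\]
\end{enumerate}

These are the hypotheses of Theorem 2.1 in the arXiv version of \cite{RW}, without a growth condition that we do not need. They make the coefficients Lipschitz, see \eqref{Lip}.

Fix $T>0$ and $\mu\in\Pt$, and let $X$ solve \eqref{E} with $\Law_{X_0}=\mu$. Put
\[
\Lambda_tu=\E\big[D^Lb_t(y,\Law_{X_t})(X_t)\,u\big]\big|_{y=X_t},\qquad u\in L^2,
\]
so that $|\Lambda_tu|\le K_t\E|u|$. For $\eta\in L^2(\F_0)$, let $v=v^\eta$ solve the linear equation
\begin{equation}\label{V}
\dd v_t=\big\{\nabla_{v_t}b_t(X_t,\Law_{X_t})+\Lambda_tv_t\big\}\dd t+\nabla_{v_t}\sigma_t(X_t)\,\dd W_t,\qquad v_0=\eta.
\end{equation}
For $g\in C^1([0,T])$ with $g_0=0$ and $g_T=1$, define
\[
\zeta_t^\eta=\sigma_t(X_t)^{-1}\big\{g_t'v_t^\eta+g_t\Lambda_tv_t^\eta\big\},\qquad
M^\eta=\int_0^T\langle\zeta_t^\eta,\dd W_t\rangle.
\]

\begin{thm}\label{T}
Assume {\bf(H)}. For every such $g$, as $\eta\to0$ in $L^2(\F_0)$,
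\begin{equation}\label{Main}
\sup_{\|f\|_\infty\le1}\big|P_Tf(\Law_{X_0+\eta})-P_Tf(\mu)-\E[f(X_T)M^\eta]\big|=o(\|\eta\|_2).
\end{equation}
Consequently:
\begin{enumerate}
\item[$(1)$] For every $f\in\B_b(\R^d)$, $P_Tf$ is $L$-differentiable at $\mu$, and
\begin{equation}\label{Bis}
D_\phi^L(P_Tf)(\mu)=\E\bigg[f(X_T)\int_0^T\big\langle\zeta_t^{\phi(X_0)},\dd W_t\big\rangle\bigg],\qquad\phi\in L^2(\mu).
\end{equation}
\item[$(2)$] For every $\phi\in L^2(\mu)$,
\[
\lim_{\eps\downarrow0}\frac{P_T^*(\mu\circ(\Id+\eps\phi)^{-1})-P_T^*\mu}{\eps}=\psi\,P_T^*\mu
\]
in total variation, where $\psi$ is the unique element of $L^2(\R^d\to\R,P_T^*\mu)$ with $\psi(X_T)=\E(M^{\phi(X_0)}|X_T)$.
\end{enumerate}
\end{thm}

\paragraph{Remark 2.1.} Assertions (1) and (2) together are \cite[Theorem 2.1]{RW}. The expansion \eqref{Main} is somewhat stronger: it is uniform in $f$ and in the direction simultaneously, and $\eta$ need not be a function of $X_0$. Two difficulties are singled out in \cite[Remark 2.1]{RW}, the passage to measurable $f$ and the passage to a Fr\'echet derivative. Neither needs a separate argument here, because $f$ enters only through $\|f\|_\infty$, and all errors are estimated in terms of $\|\eta\|_2$.

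\medskip

The estimates of \cite[Corollary 2.2]{RW} follow directly.

\begin{cor}\label{Cor}
Assume {\bf(H)} with $K$ increasing, and let $C_T=\int_0^T(T^{-1}+K_t)^2\lambda_t^2\,\mathrm e^{8tK_t}\dd t$. For $f\in\B_b(\R^d)$ and $\mu,\nu\in\Pt$,
\begin{align*}
\|D^L(P_Tf)(\mu)\|_{L^2(\mu)}^2&\le C_T\big\{P_Tf^2(\mu)-(P_Tf(\mu))^2\big\},\\
|P_Tf(\mu)-P_Tf(\nu)|^2&\le C_T\|f\|_\infty^2\W_2(\mu,\nu)^2.
\end{align*}
\end{cor}

\section{Preparations}

From now on {\bf(H)} is in force and $t\in[0,T]$. The letter $c$ denotes constants which may vary from line to line but do not depend on $t$, $\eta$ or $f$.

Besides Girsanov's theorem and the inequalities of Doob, Burkholder--Davis--Gundy (BDG) and Gronwall, we use the classical theory of SDEs whose coefficients are continuous, and Lipschitz in $x$ uniformly in $t\in[0,T]$; see \cite[Chapters 3 and 5]{KS}. Such an equation has a strong solution, whose law depends only on the initial law. Any process which has the same initial value and solves the equation up to a stopping time agrees with the solution up to that time.

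\subsection{A Taylor formula for the drift}

Definition \ref{D} only allows perturbations of $\xi$ which are functions of $\xi$. Chain rules removing this restriction are known, see \cite[Proposition 3.1]{RW} and \cite[Theorem 2.1]{BRW}. We prove what we need by reduction to discrete random variables, a device also used in \cite{WZ}.

\begin{lem}\label{L1}
For $x,z\in\R^d$ and $\xi,u\in L^2$,
\begin{equation}\label{Lip}
|b_t(x+z,\Law_{\xi+u})-b_t(x,\Law_\xi)|\le K_t(|z|+\E|u|).
\end{equation}
Moreover, for fixed $(t,x,\xi)$, as $|z|+\|u\|_2\to0$,
\begin{equation}\label{Tay}
\begin{split}
&b_t(x+z,\Law_{\xi+u})-b_t(x,\Law_\xi)\\
&\qquad=\nabla_zb_t(x,\Law_\xi)+\E\big[D^Lb_t(x,\Law_\xi)(\xi)\,u\big]+o(|z|+\|u\|_2).
\end{split}
\end{equation}
\end{lem}

\begin{proof}
Let $G(x,\xi)=D^Lb_t(x,\Law_\xi)(\xi)$. This random matrix is a.s.\ bounded by $K_t$. By the joint continuity of $D^Lb_t$, it depends on $(x,\xi)\in\R^d\times L^2$ continuously in probability, and hence in mean square. We claim that
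\begin{equation}\label{MV}
b_t(x,\Law_{\xi+u})-b_t(x,\Law_\xi)=\int_0^1\E[G(x,\xi+su)\,u]\,\dd s.
\end{equation}
Both sides are continuous in $(\xi,u)\in L^2\times L^2$, so we may assume that $(\xi,u)$ takes finitely many distinct values $(x_i,u_i)$. For all but finitely many $s$ the points $x_i+su_i$ are distinct. For such $s$ we have $u=\phi(\xi+su)$ with a bounded measurable $\phi$, so that
\[
\Law_{\xi+(s+\eps)u}=\Law_{\xi+su}\circ(\Id+\eps\phi)^{-1},\qquad\eps\in\R.
\]
By Definition \ref{D}, outside a finite set the continuous function $s\mapsto b_t(x,\Law_{\xi+su})$ therefore has as derivative the continuous integrand in \eqref{MV}. This proves the claim.

Applying \eqref{MV} at $x+z$, we see that the left side of \eqref{Tay} equals
\[
\int_0^1\big\{\nabla_zb_t(x+sz,\Law_\xi)+\E[G(x+z,\xi+su)\,u]\big\}\,\dd s.
\]
The bounds on $\nabla b_t$ and $G$ give \eqref{Lip}, and their continuity gives \eqref{Tay}.
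\end{proof}

\subsection{An SDE for difference quotients}

For $u\in L^2$ and a real number $\alpha\ne0$, define the random variables
\[
b_t^\alpha(u)=\frac{b_t(X_t+\alpha u,\Law_{X_t+\alpha u})-b_t(X_t,\Law_{X_t})}{\alpha},\qquad
\sigma_t^\alpha(u)=\frac{\sigma_t(X_t+\alpha u)-\sigma_t(X_t)}{\alpha}.
\]
For $\alpha=0$ we take their pointwise limits, which by \eqref{Tay} are the coefficients of \eqref{V}:
\[
b_t^0(u)=\nabla_ub_t(X_t,\Law_{X_t})+\Lambda_tu,\qquad\sigma_t^0(u)=\nabla_u\sigma_t(X_t).
\]
All these maps vanish at $u=0$. By \eqref{Lip} and {\bf(H)}, they are Lipschitz uniformly in $\alpha\in\R$:
\begin{equation}\label{ULip}
|b_t^\alpha(u)-b_t^\alpha(\tilde u)|+\|\sigma_t^\alpha(u)-\sigma_t^\alpha(\tilde u)\|\le c\,(|u-\tilde u|+\E|u-\tilde u|).
\end{equation}
Given a deterministic $a\in C([0,T])$ and $\eta\in L^2(\F_0)$, consider
\begin{equation}\label{U}
\dd U_t^a=b_t^{a_t}(U_t^a)\,\dd t+\sigma_t^{a_t}(U_t^a)\,\dd W_t,\qquad U_0^a=\eta.
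\end{equation}
By \eqref{ULip}, Picard iteration gives a unique solution among continuous adapted processes with square integrable supremum, and the inequalities of Doob and Gronwall give
\begin{equation}\label{U2}
\E\sup_{t\le T}|U_t^a|^2\le c\,\|\eta\|_2^2.
\end{equation}

We use three choices of $a$. For $a\equiv0$ we get $U^0=v^\eta$. For $a\equiv1$, the process $X+U^1$ solves \eqref{E} with initial value $X_0+\eta$. The choice $a=1-g$ will give the coupling. The next result says that these processes agree to first order. For a process $\rho$, write
\[
N(\rho)=\E\bigg[\Big(\int_0^T|\rho_t|^2\dd t\Big)^{1/2}\bigg].
\]

\begin{prp}\label{P}
Fix $a\in C([0,T])$. With $v=v^\eta$, let $\rho=\rho^\eta$ be the sum of Taylor remainders
\begin{align*}
\rho_t={}&|b_t^{a_t}(v_t)-b_t^0(v_t)|+\|\sigma_t^{a_t}(v_t)-\sigma_t^0(v_t)\|\\
&+\big|b_t(X_t+a_tv_t,\Law_{X_t+v_t})-b_t(X_t+a_tv_t,\Law_{X_t+a_tv_t})-(1-a_t)\Lambda_tv_t\big|.
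\end{align*}
Then, as $\eta\to0$ in $L^2(\F_0)$,
\[
N(\rho)=o(\|\eta\|_2)\qquad\text{and}\qquad\E\sup_{t\le T}|U_t^a-v_t|=o(\|\eta\|_2).
\]
\end{prp}

\begin{proof}
(a) By passing to subsequences, it is enough to prove the first assertion along sequences $\eta_n\ne0$ with $\sum_n\|\eta_n\|_2<\infty$. Let
\[
S_n=\|\eta_n\|_2+\sup_{t\le T}|v_t^{\eta_n}|.
\]
By \eqref{U2}, $\|S_n\|_2\le c\|\eta_n\|_2$. Hence $\sum_n\E S_n<\infty$, and $S_n\to0$ a.s. Also $|v_t^{\eta_n}|+\|v_t^{\eta_n}\|_2\le cS_n$, so that $\rho_t^{\eta_n}\le cS_n$ by \eqref{Lip} and \eqref{ULip}.

Fix $t$, and fix $\omega$ with $S_n(\omega)\to0$. Then \eqref{Tay} at $(x,\xi)=(X_t(\omega),X_t)$ and the differentiability of $\sigma_t$ at $X_t(\omega)$ give $\rho_t^{\eta_n}(\omega)/S_n(\omega)\to0$. Here $a_t$ is a fixed number, and if it is zero then the first two terms of $\rho_t$ vanish. By the Cauchy--Schwarz inequality and bounded convergence,
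\[
N(\rho^{\eta_n})\le\|S_n\|_2\bigg(\E\int_0^T\Big(\frac{\rho_t^{\eta_n}}{S_n}\Big)^2\dd t\bigg)^{1/2}=o(\|\eta_n\|_2).
\]

(b) Let $w=U^a-v$, $q_t=|w_t|+\E|w_t|$ and $m(t)=\E\sup_{s\le t}|w_s|<\infty$. We have $w_0=0$, and by \eqref{ULip} both coefficients of the It\^o process $w$ are bounded by $cq_t+\rho_t$. So BDG and Cauchy--Schwarz give a constant $c_1$ such that
\[
m(t)\le c_1\E\bigg[\Big(\int_0^tq_s^2\,\dd s\Big)^{1/2}\bigg]+c_1N(\rho)
\le\E\bigg[\frac14\sup_{s\le t}q_s+c_1^2\int_0^tq_s\,\dd s\bigg]+c_1N(\rho).
\]
Since $\E\sup_{s\le t}q_s\le2m(t)$, it follows that $m(t)\le4c_1^2\int_0^tm(s)\,\dd s+2c_1N(\rho)$. By Gronwall's inequality $m(T)\le cN(\rho)$, and (a) finishes the proof.
\end{proof}

\subsection{Girsanov's theorem to first order}

Differentiating expectations in the drift by means of Girsanov's theorem is standard, see for instance \cite{KLP}. In the version below the density is stopped when it reaches $2$, so that no exponential integrability is required.

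\begin{lem}\label{L2}
Let $\beta:[0,T]\times\R^d\to\R^d$ be continuous, and Lipschitz in $x$ uniformly in $t$. Let $\theta$ be progressively measurable with $I:=\E\int_0^T|\theta_t|^2\dd t<\infty$. Suppose that $Y,Z$ are continuous adapted processes with $Y_0=Z_0\in L^2(\F_0)$ and
\[
\dd Y_t=\beta_t(Y_t)\,\dd t+\sigma_t(Y_t)\,\dd W_t,\qquad
\dd Z_t=\beta_t(Z_t)\,\dd t+\sigma_t(Z_t)(\dd W_t-\theta_t\,\dd t).
\]
Then, for a universal constant $c_0$,
\[
\sup_{\|f\|_\infty\le1}\bigg|\E f(Y_T)-\E\bigg[f(Z_T)\Big(1+\int_0^T\langle\theta_t,\dd W_t\rangle\Big)\bigg]\bigg|\le c_0I.
\]
\end{lem}

\begin{proof}
Let $\tau$ be the first time in $[0,T]$ at which $\exp\big(\int_0^t\langle\theta_s,\dd W_s\rangle-\frac12\int_0^t|\theta_s|^2\dd s\big)$ equals $2$, with $\tau=\infty$ if there is none. Let $R$ be this exponential stopped at $\tau$. Then $R$ is a martingale with values in $(0,2]$, and
\[
R_t=1+\int_0^t1_{\{s<\tau\}}R_s\langle\theta_s,\dd W_s\rangle,\qquad\E(R_T-1)^2\le4I.
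\]
The probability $\Q=R_T\PP$ agrees with $\PP$ on $\F_0$, and $\tilde W_t=W_t-\int_0^{t\wedge\tau}\theta_s\,\dd s$ is a $\Q$-Brownian motion. Let $\tilde Y$ solve the equation of $Y$ with $\tilde W$ in place of $W$ and $\tilde Y_0=Y_0$. Then $\E_\Q f(\tilde Y_T)=\E f(Y_T)$. Since $Z$ solves the same equation as $\tilde Y$ up to time $\tau\wedge T$, we have $\tilde Y_T=Z_T$ on $\{\tau>T\}$. On $\{\tau\le T\}$ we have $R_T=2$. Thus, for $\|f\|_\infty\le1$,
\[
|\E f(Y_T)-\E[R_Tf(Z_T)]|\le2\Q(\tau\le T)=4\PP(\tau\le T)\le4\E(R_T-1)^2\le16I.
\]
Next, $|1_{\{t<\tau\}}R_t-1|=|R_t-1|$, because both sides equal $1$ when $t\ge\tau$. By the BDG, Cauchy--Schwarz and Doob inequalities,
\[
\E\bigg|R_T-1-\int_0^T\langle\theta_t,\dd W_t\rangle\bigg|
\le c\,N\big((R-1)\theta\big)\le c\,\Big(\E\sup_{t\le T}|R_t-1|^2\Big)^{1/2}I^{1/2}\le cI,
\]
with universal constants. The lemma follows by adding the two estimates.
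\end{proof}

\section{Proofs of main results}

\subsection{Proof of Theorem \ref{T}}

(a) \emph{The coupling.} Let $a=1-g$, $v=v^\eta$, and
\[
Y_t=X_t+U_t^1,\qquad Z_t=X_t+a_tU_t^a.
\]
Then $Y$ solves \eqref{E} with initial value $X_0+\eta$. Since $a_0=1$ and $a_T=0$,
\[
Z_0=Y_0,\qquad Z_T=X_T.
\]
By \eqref{E}, \eqref{U} and the product rule,
\begin{align*}
\dd Z_t&=\{b_t(Z_t,\Law_{Z_t})-g_t'U_t^a\}\,\dd t+\sigma_t(Z_t)\,\dd W_t\\
&=b_t(Z_t,\Law_{Y_t})\,\dd t+\sigma_t(Z_t)(\dd W_t-\theta_t\,\dd t),
\end{align*}
where
\begin{equation}\label{Th}
\theta_t=\sigma_t(Z_t)^{-1}\big\{g_t'U_t^a+b_t(Z_t,\Law_{Y_t})-b_t(Z_t,\Law_{Z_t})\big\}.
\end{equation}
By \eqref{Lip} and \eqref{U2}, $\E\int_0^T|\theta_t|^2\dd t\le c\|\eta\|_2^2$. So Lemma \ref{L2} with $\beta_t=b_t(\cdot,\Law_{Y_t})$ yields
\begin{equation}\label{Exp}
\sup_{\|f\|_\infty\le1}\bigg|P_Tf(\Law_{X_0+\eta})-P_Tf(\mu)-\E\bigg[f(X_T)\int_0^T\langle\theta_t,\dd W_t\rangle\bigg]\bigg|\le c\|\eta\|_2^2.
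\end{equation}

(b) \emph{Proof of \eqref{Main}.} Inside the braces of \eqref{Th}, replace $U_t^a$ and $U_t^1$ by $v_t$, including their occurrences in $Z_t$ and $Y_t$. By \eqref{Lip}, the error is at most $c\Delta_t$, where
\[
\Delta_t=|U_t^a-v_t|+\E|U_t^a-v_t|+\E|U_t^1-v_t|.
\]
As $1-a_t=g_t$, the resulting expression differs from $g_t'v_t+g_t\Lambda_tv_t=\sigma_t(X_t)\zeta_t^\eta$ by at most the remainder $\rho_t$ of Proposition \ref{P}. Moreover,
\[
\|\sigma_t(Z_t)^{-1}-\sigma_t(X_t)^{-1}\|\le\lambda_t^2\|\sigma_t(Z_t)-\sigma_t(X_t)\|\le c|U_t^a|.
\]
Therefore
\[
|\theta_t-\zeta_t^\eta|\le c\big\{\Delta_t+\rho_t+|U_t^a|\,(|v_t|+\E|v_t|)\big\}.
\]
Proposition \ref{P}, applied to the functions $1-g$ and $1$, gives $N(\Delta)+N(\rho)=o(\|\eta\|_2)$. By \eqref{U2} and Cauchy--Schwarz, the last term has $N$-norm at most $c\|\eta\|_2^2$. Hence, by BDG,
\[
\E\bigg|\int_0^T\langle\theta_t,\dd W_t\rangle-M^\eta\bigg|\le c\,N(\theta-\zeta^\eta)=o(\|\eta\|_2).
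\]
Together with \eqref{Exp}, this proves \eqref{Main}.

\medskip

(c) \emph{Proof of $(1)$ and $(2)$.} Equation \eqref{V} is linear, so $M^\eta$ is linear in $\eta$, and $\E|M^\eta|^2\le c\|\eta\|_2^2$ by \eqref{U2}. For $\eta=\phi(X_0)$ we have $\|\eta\|_2=\|\phi\|_{L^2(\mu)}$ and $\Law_{X_0+\eta}=\mu\circ(\Id+\phi)^{-1}$. Thus $\phi\mapsto\E[f(X_T)M^{\phi(X_0)}]$ is a bounded linear functional on $L^2(\mu)$. By \eqref{Main}, its Riesz representative is the $L$-derivative of $P_Tf$ at $\mu$. This is (1).

Since $\E(M^{\phi(X_0)}|X_T)$ is a square integrable function of $X_T$, the element $\psi$ exists and is unique, and $\E[f(X_T)M^{\phi(X_0)}]=\int f\psi\,\dd P_T^*\mu$. Taking $\eta=\eps\phi(X_0)$ in \eqref{Main} and dividing by $\eps$ gives (2). \qed

\subsection{Proof of Corollary \ref{Cor}}

By \eqref{V}, It\^o's formula and {\bf(H)},
\[
\E|v_t^\eta|^2\le\|\eta\|_2^2+6\int_0^tK_s\E|v_s^\eta|^2\dd s,
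\]
so in particular $\E|v_t^\eta|^2\le\mathrm e^{8tK_t}\|\eta\|_2^2$. For $g_t=t/T$ we have $\|\zeta_t^\eta\|_2\le\lambda_t(T^{-1}+K_t)\|v_t^\eta\|_2$. Hence $\E|M^\eta|^2\le C_T\|\eta\|_2^2$, whatever the initial value $X_0$. As $\E M^\eta=0$, we may replace $f$ by $f-P_Tf(\mu)$ on the right side of \eqref{Bis}, and Cauchy--Schwarz gives the first estimate.

For the second, choose $X_0,\eta\in L^2(\F_0)$ with $\Law_{X_0}=\mu$, $\Law_{X_0+\eta}=\nu$ and $\|\eta\|_2=\W_2(\mu,\nu)$. By \eqref{Main} at the initial value $X_0+s\eta$, the function $s\mapsto P_Tf(\Law_{X_0+s\eta})$ is differentiable, with derivative bounded by $\|f\|_\infty\sqrt{C_T}\,\|\eta\|_2$. The mean value theorem completes the proof. \qed

\end{document}
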